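\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Monomialization of several morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a dominant morphism can be made monomial along any valuation.
We show that this fails for two morphisms with a common source, in every dimension $n\ge 3$.
Finitely many morphisms can be made monomial together along a zero dimensional valuation of
rational rank at least $n-1$. There are counterexamples for every smaller rational rank,
and for discrete valuations we give an exact criterion.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $f_i:X\rightarrow Y_i$, $1\le i\le p$, are dominant morphisms of varieties over an
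algebraically closed field $k$ of characteristic zero. For $p=1$ there is a good theory of
resolution. Cutkosky \cite{C1}, \cite{C3} proved that $f_1$ becomes monomial at the center of any
given valuation after monoidal transforms of the source and the target; see also Belotto da Silva
and Bierstone \cite{BB}. Abramovich and Karu \cite{AK} proved that $f_1$ becomes toroidal after
proper birational modifications, and Abramovich, Temkin and W{\l}odarczyk \cite{ATW} gave a
functorial construction.

For $p=2$, which is the case of a correspondence, these theorems cannot simply be applied twice.
The blowups of $X$ which are needed for $f_2$ may destroy the form obtained for $f_1$.

The problem is whether one model of $X$ can serve for all of the $f_i$. We allow each $f_i$ its own
coordinates and its own toroidal structure on $X$. We know of no earlier treatment of this problem.
Theorem 1.1 shows that the answer is negative in every dimension $n\ge3$. The failure occurs locally
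along a valuation, and it persists when singular models and finite covers of $X$ are allowed.

\begin{Theorem}
Let $n\ge3$ and $1\le r\le n-2$. There exist a rational function field $K/k$ of dimension $n$,
rational subfields $L_1,L_2$ with $[K:L_i]=2$, and a zero dimensional valuation $\nu$ of $K/k$ of
rational rank $r$, discrete if $r=1$, with the following properties.
\begin{enumerate}
\item Let $K'$ be a finite extension of $K$ and $\nu'$ an extension of $\nu$ to $K'$. No algebraic
local ring of $K'$ dominated by $\nu'$ is toroidal both over an algebraic local ring of $L_1$ and
over an algebraic local ring of $L_2$.
\item No algebraic local ring of $K$ dominated by $\nu$ lies above algebraic local rings of both
$L_1$ and $L_2$.
\end{enumerate}
\end{Theorem}

We explain the terminology. An {\em algebraic local ring} of a function field $K/k$ is a local
domain, essentially of finite type over $k$, with quotient field $K$. A valuation of $K/k$ is
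{\em zero dimensional} if its residue field is $k$, and {\em discrete} if its value group is $\ZZ$.
A ring $R$ of $K$ {\em lies above} a normal algebraic local ring $S$ of a subfield of finite index
if $R$ is obtained by localizing the integral closure of $S$ in $K$ at a maximal ideal.

Suppose that $R$ dominates $S$, and that both are algebraic local rings with residue field $k$.
We call $R$ {\em monomial} over $S$ if both are regular, and there are regular parameters
$(u_1,\ldots,u_m)$ in $S$ and $(x_1,\ldots,x_n)$ in $R$ such that
$$
u_l=\delta_l\,x_1^{a_{l1}}\cdots x_n^{a_{ln}},\qquad 1\le l\le m,
$$
where the $\delta_l$ are units of $R$ and $(a_{lj})$ has rank $m$. We call $R$ {\em toroidal} over
$S$ if the map of henselizations $S^h\rightarrow R^h$ is $k$-isomorphic to the one induced at a
closed point by a dominant toric morphism of normal affine toric varieties. The units of $R^h$ form
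a divisible group, so in $R^h$ the $\delta_l$ can be absorbed into the $x_j$. Thus a monomial
extension is toroidal. A morphism is toroidal if it is so at every closed point.

Since $\nu'$ has a center on every complete model of $K'$, Theorem 1.1 gives a global statement.

\begin{Theorem}
For every $n\ge3$ there are dominant rational maps $f_1,f_2:\PP^n\dashrightarrow\PP^n$, generically
two to one, with the following property. If $X$ is a complete variety, $X\dashrightarrow\PP^n$ is
dominant and generically finite, and $Y_1,Y_2$ are birational models of the two targets, then the
induced maps $X\dashrightarrow Y_1$ and $X\dashrightarrow Y_2$ are not both toroidal morphisms.
\end{Theorem}

Let $\nu$ be a zero dimensional valuation of $K/k$, and let $L_1,\ldots,L_p$ be subfields of $K$
which properly contain $k$. Their dimensions are arbitrary. We say that $L_1,\ldots,L_p$
{\em can be monomialized along} $\nu$ if the following holds. Given regular algebraic local rings
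$R$ of $K$ and $S_i$ of $L_i$, all dominated by $\nu$, there are sequences of monoidal transforms
$R\rightarrow R^*$ and $S_i\rightarrow S_i^*$ along $\nu$ such that $R^*$ is monomial over every
$S_i^*$. The next theorem shows that the range of $r$ in Theorem 1.1 is exact.

\begin{Theorem}
Let $K/k$ be a function field of dimension $n$, and let $\nu$ be a zero dimensional valuation of
$K/k$ of rational rank at least $n-1$. Then any subfields $L_1,\ldots,L_p$ can be monomialized
along $\nu$. In particular, this is true for all zero dimensional valuations when $n\le2$.
\end{Theorem}

Cutkosky showed in Section 2.2 of \cite{C2}, using the adjoint of the matrix $(a_{lj})$, that a ring
which is monomial over a ring of a subfield $L$ of finite index lies above a normal algebraic local
ring of $L$. So in Theorem 1.3 the regular ring $R^*$ lies above a ring of each $L_i$ of finite
index. For one subfield, the existence of such an $R^*$ is Abhyankar's problem of weak local
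simultaneous resolution. It was solved by Abhyankar \cite{Ab} in dimension two, by Fu \cite{F} for
high rational rank, and by Cutkosky \cite{C2} for all valuations in characteristic zero.
By Theorem 1.1 (2), the last of these results does not extend to two subfields.

For discrete valuations we can identify the obstruction. Suppose that $\nu$ is discrete and zero
dimensional. Let $\hat K=k((x))$ be the completion of $K$, and let $O=k[[x]]$. The field $\hat K$
is a finite cyclic extension of the closure $\hat L_i$ of $L_i$. Let $G_i$ be the Galois group.
Set
$$
N=\ker\left(\Omega_{K/k}\otimes_K\hat K\rightarrow \hat K\,dx\right),\qquad
N_i=N\cap\left(\Omega_{L_i/k}\otimes_{L_i}\hat K\right),
$$
where the map sends $df$ to $(df/dx)\,dx$. The group $G_i$ acts on
$\Omega_{L_i/k}\otimes_{L_i}\hat K$ through the second factor. It preserves $N_i$, which is obtained
from the analogous kernel for $L_i$ by extending scalars from $\hat L_i$ to $\hat K$.
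A {\em lattice} in $N$ is a finitely generated $O$-submodule which spans $N$.

\begin{Theorem}
For a discrete zero dimensional valuation $\nu$ the following are equivalent.
\begin{enumerate}
\item $L_1,\ldots,L_p$ can be monomialized along $\nu$.
\item Some algebraic local ring of $K$ dominated by $\nu$ is monomial over an algebraic local ring
of each $L_i$.
\item There is a lattice $\Lambda\subset N$ such that $\Lambda\cap N_i$ is stable under $G_i$ for
every $i$.
\end{enumerate}
\end{Theorem}

The $i$-th condition in (3) is vacuous if $G_i$ is trivial or if $\dim N_i\le1$. Thus along a
discrete valuation there is no obstruction for birational morphisms, or for morphisms to curves and
surfaces. We do not give a criterion for an individual nondiscrete valuation of rational rank at
most $n-2$, and we do not treat the global problem in dimension two.

The proof of Theorem 1.1 uses the adjoint matrix argument of \cite{C2}, in a henselian form, to show
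that a toroidal model is stable under inertia. We then construct two involutions which preserve a
transcendental formal curve, but have no stable model in common. An invariant formal curve is also
the obstruction in the example of Sanz and Sancho for vector fields in dimension three (see
\cite{P}). In Theorem 1.3 we blow up the target for as long as the source dominates it, and read off
the final form from a Jacobian. This is a classical method for one morphism of surfaces
(cf.\ \cite{Ab}, \cite{CP}).

We use resolution of singularities and the following local form of principalization.

\begin{Theorem}[Hironaka \cite{H}; see Chapter 3 of \cite{K}]
Let $S$ be a regular algebraic local ring dominated by a valuation $\nu$. Let $u_1,\ldots,u_\rho$,
$\rho\ge0$, be part of a regular system of parameters, and let $0\ne f\in S$. There are monoidal
transforms $S=S_0\rightarrow\cdots\rightarrow S_d$ along $\nu$, and regular parameters in each
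$S_j$, with the following properties. The $u_l$ and the equations of the exceptional divisors of all
preceding transforms are units times monomials in the parameters of $S_j$. For $j<d$, the center of
$S_j\rightarrow S_{j+1}$ is generated by some of these parameters. In $S_d$, the element $f$ is a
unit times a monomial in the parameters.
\end{Theorem}

\section{Monomialization of several morphisms}

\subsection{Monoidal transforms}

Fix a zero dimensional valuation $\nu$ of $K/k$, of rational rank $r$. From now on, all local rings
are dominated by $\nu$ and all monoidal transforms are along $\nu$. If $R$ is a regular algebraic
local ring of $K$, then the differentials of a regular system of parameters are a basis of
$\Omega_{R/k}$. For two such rings $R\subset R'$, the Jacobian determinant $J(R'/R)\in R'$ is
therefore defined up to a unit. For a single monoidal transform it is a power of an equation of the
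exceptional divisor.

A {\em frame} of $R$ is a part $x_1,\ldots,x_r$ of a regular system of parameters whose values are
rationally independent. We write $(x)$ for the ideal that it generates. Given a frame, an element of
$K$ is called {\em monomial} if it is a unit of $R$ times $x^c$ for some $c\in\ZZ^r$. Since $R$ is
factorial, a divisor in $R$ of a monomial element of $R$ is monomial.

An {\em elementary transform} $R\rightarrow R'$ is the monoidal transform with center $(x_i,x_j)$,
where $\nu(x_i)>\nu(x_j)$. Replacing $x_i$ by $x_i/x_j$ gives a frame $x'$ of $R'$. Monomial
elements remain monomial, $J(R'/R)$ is monomial, and $R'/(x')=R/(x)$. In particular, parameters which
complete the frame of $R$ also complete the frame of $R'$.

The following facts are of a kind that goes back to Zariski \cite{Z}. The combinatorial step is the
usual principalization of a pair of monomials (cf.\ \cite{G}).

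\begin{Theorem}
Let $R$ be a regular algebraic local ring of $K$.
\begin{enumerate}
\item For a finite set $\Phi\subset K^\times$, there are a sequence of monoidal transforms
$R\rightarrow R'$ and a frame of $R'$ in which $J(R'/R)$ and all elements of $\Phi$ are monomial.
\item Suppose that $R$ has a frame, $f$ is monomial and $\nu(f)\ge0$. After elementary transforms
$R\rightarrow R'$ we have $f\in R'$.
\item Suppose that $R$ has a frame and $0\ne f\in R$. After elementary transforms
$R\rightarrow R'$ we have $f=(x')^bg$, with $b\in\ZZ_{\ge0}^r$, $g\in R'$ and $g\notin(x')$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $x_1,\ldots,x_t$ be part of a regular system of parameters, and suppose that $c\in\ZZ^t$ has
entries of both signs. Choose $i$ with $c_i$ largest and $j$ with $c_j$ smallest, and blow up
$(x_i,x_j)$. If $\nu(x_i)\ne\nu(x_j)$, then in the new parameters the exponent vector of $x^c$ is
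obtained by replacing one of $c_i,c_j$ by $c_i+c_j$. This number is strictly between $c_j$ and $c_i$.
Hence the pair
$$
(\max c-\min c,\ \text{number of entries equal to }\max c\text{ or }\min c)
$$
decreases lexicographically. After finitely many steps, either we meet an equality
$\nu(x_i)=\nu(x_j)$, or the exponent vector no longer has entries of both signs. An equality never
occurs in a frame. This proves (2).

For (1), add to $\Phi$ a set of $r$ elements with rationally independent values. Apply Theorem 1.5
to the product of numerators and denominators of the elements of $\Phi$. Then these elements and the
Jacobian are units times Laurent monomials in parameters $x_1,\ldots,x_t$. The values of these
parameters span a rational vector space of dimension $r$. If $t=r$ we are done. If $t>r$, choose
$0\ne c\in\ZZ^t$ with $\nu(x^c)=0$, and run the procedure above. The exponent vector stays nonzero,
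and it keeps entries of both signs because the parameters have positive value. So we meet an equality
$\nu(x_i)=\nu(x_j)$. The corresponding blowup makes $x_i/x_j$ a unit, and the $x_l$ with $l\ne i$ are
part of a regular system of parameters. The elements of $\Phi$ and the Jacobian are units times
Laurent monomials in these $t-1$ parameters. Now use induction on $t$.

For (3), complete the frame to regular parameters $(x,y)$, and expand $f$ in
$\hat R=k[[y]][[x]]$. Let $x^{a_1},\ldots,x^{a_q}$ be the monomials occurring in $f$ which are
minimal for divisibility, with $x^{a_1}$ of least value. By faithful flatness,
$f=\sum h_lx^{a_l}$ with $h_l\in R$. The coefficient of $x^{a_1}$ in $f$ is the class of $h_1$
modulo $(x)$, so $h_1\notin(x)$. By (2), after elementary transforms we have
$x^{a_l-a_1}\in(x')$ for all $l>1$. Then $g=f/x^{a_1}$ is congruent to $h_1$ modulo $(x')$.
Since $R'/(x')=R/(x)$, we have $g\notin(x')$.
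\end{proof}

By (1) and (2), any finite set of elements of nonnegative value is contained in a ring obtained from
$R$ by monoidal transforms. So $R$ can be made to dominate any finite number of algebraic local rings
of subfields.

\subsection{Proof of Theorem 1.1}

Extend $\nu$ to an algebraic closure $\overline K$ of $K$, with valuation ring $\overline V$.
The ring $\overline V$ is henselian. Thus for each local ring $A$ dominated by $\overline V$ there is
a unique local $A$-homomorphism $A^h\rightarrow\overline V$. Let $\tilde A$ be its image.
If $\sigma$ is an automorphism of $\overline K$ which preserves $\overline V$, then uniqueness shows
that $\sigma(\tilde A)=\widetilde{\sigma(A)}$. It also shows that $\sigma$ is the identity on
$\tilde A$ if it is the identity on $A$.

\begin{Theorem}
Let $L\subset K'$ be a finite extension of function fields inside $\overline K$. Let $S$ and $R$ be
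algebraic local rings of $L$ and $K'$, dominated by $\overline V$, with $R$ toroidal over $S$.
If $\sigma$ is an $L$-automorphism of $\overline K$ which preserves $\overline V$, then
$\sigma(\tilde R)=\tilde R$.
\end{Theorem}

\begin{proof}
Let $\Spec k[P]\rightarrow\Spec k[P']$ be a toric morphism as in the definition. The ring $R^h$ is
a normal domain which is algebraic over $R$, so $R^h\rightarrow\overline V$ is injective.
We may therefore regard $k[P]$ as a subring of $\tilde R$ and $k[P']$ as a subring of $\tilde S$.
If $A$ is the localization of $k[P]$ at the center of $\overline V$, then $\tilde A=\tilde R$.

The toric morphism is dominant, and its source and target have the same dimension. So the group
generated by $P'$ has finite index $D$ in the group generated by $P$. For $\chi\in P$, it follows
that $\chi^D$ is a quotient of two elements of $\tilde S$. (For a monomial extension this is the
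adjoint matrix identity of \cite{C2}.) Since $\sigma$ is the identity on $\tilde S$, the ratio
$\sigma(\chi)/\chi$ is a root of unity, and lies in $k$. Hence $\sigma(k[P])=k[P]$ and
$\sigma(A)=A$, so that $\sigma(\tilde A)=\tilde A$.
\end{proof}

We now construct the example. Let $F$ be a field of characteristic zero, and let $\ord$ be the order
valuation of $F((1/s))$, so that $\ord s=-1$. Consider the continuous $F$-automorphisms of this field
given by
$$
\sigma_1(s)=-s,\qquad \sigma_2(s)=1-s,\qquad \tau=\sigma_1\sigma_2 .
$$
The $\sigma_i$ are involutions, and $\tau(s)=s+1$. All three preserve $\ord$. Set
$$
y=\sum_{l\ge0}\frac1{s(s+1)\cdots(s+l)},\qquad z=\sigma_1(y).
$$
Shifting the sum gives $\tau(y)=sy-1$. From $\sigma_2=\sigma_1\tau$ and $\sigma_2^2=1$ we obtain
\begin{equation}\label{e1}
\sigma_1(y)=z,\quad \sigma_1(z)=y,\quad \sigma_2(y)=-sz-1,\quad \sigma_2(z)=\frac{y+1}{s-1}.
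\end{equation}
Since $(\tau-1)s^{-l}=-ls^{-l-1}+\cdots$, the map $\tau-1$ is a bijection from $s^{-1}F[[1/s]]$ to
$s^{-2}F[[1/s]]$. For $j\ge2$ let $w_j\in s^{-1}F[[1/s]]$ be the solution of
$(\tau-1)w_j=s^{-j}$. Applying $\sigma_1=\tau\sigma_2$ to this equation gives
$(\tau-1)\sigma_2(w_j)=(-1)^{j+1}s^{-j}$. Thus
\begin{equation}\label{e2}
\sigma_2(w_j)=(-1)^{j+1}w_j,\qquad \sigma_1(w_j)=(-1)^{j+1}(w_j+s^{-j}).
\end{equation}
The action of $\tau$ is
\begin{equation}\label{e3}
\tau(y)=sy-1,\qquad \tau(z)=-\frac{z+1}{s+1},\qquad \tau(w_j)=w_j+s^{-j}.
\end{equation}

The next proof follows H\"older's method \cite{Ho} of choosing a least relation.

\begin{Theorem}
The series $y,z,w_2,w_3,\ldots$ are algebraically independent over $F(s)$.
\end{Theorem}

\begin{proof}
Let $\tau$ act on the polynomial ring $F(s)[Y,Z,W_2,\ldots,W_q]$ by $\tau(s)=s+1$ and the formulas
(\ref{e3}). For each variable $T$ we have $\tau(T)=a_TT+b_T$ with $a_T,b_T\in F(s)$, and
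$$
\ord a_Y=-1,\qquad \ord a_Z=1,\qquad \ord a_{W_j}=0 .
$$
The ideal of relations among the series is stable under $\tau$. Suppose that it is nonzero, and choose
a nonzero relation $H$ whose leading monomial is least in the degree lexicographic order.
Then $H$ is not constant, and $\tau(H)$ has the same leading monomial. Hence $\tau(H)\in F(s)H$.

Since $\partial_T(\tau H)=a_T\tau(\partial_TH)$, the partial derivatives of $H$ inherit this property.
By repeated differentiation we find a polynomial $\ell$ of degree exactly one with
$\tau(\ell)=\lambda\ell$, where $\lambda\in F(s)$. If $T$ has coefficient $c_T\ne0$ in $\ell$, then
$\tau(c_T)a_T=\lambda c_T$, so $\ord\lambda=\ord a_T$. Thus $\ell$ involves only $Y$, or only $Z$, or
only the $W_j$. Divide $\ell$ by one of the nonzero $c_T$, and let $-c\in F(s)$ be the constant term
of the result. In the three cases we obtain, respectively,
\begin{align*}
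c(s+1)&=s\,c(s)-1,\\
c(s)&=-(s+1)\,c(s+1)-1,\\
c(s+1)-c(s)&=\sum c_js^{-j}.
\end{align*}
In the third case the $c_j$ are fixed by $\tau$, so they lie in $F$, and they are not all zero.

No polynomial $c$ satisfies any of these equations. So $c$ has a pole in the algebraic closure of
$F$. Among the poles of $c$ in its coset modulo $\ZZ$, let $\alpha$ be the first and $\beta$ the last.
At $\alpha-1$ the function $c(s+1)$ has a pole and $c(s)$ does not. This excludes the first equation.
At $\beta$ the function $c(s)$ has a pole and $c(s+1)$ does not. This excludes the second.
Finally, $c(s+1)-c(s)$ has poles at the two distinct points $\alpha-1$ and $\beta$. This excludes
the third.
\end{proof}

If $r=1$, take $F=k$, $K=k(s,y,z,w_2,\ldots,w_{n-2})$ and $\nu=\ord$. No $w_j$ occurs when $n=3$.

If $2\le r\le n-2$, take $F=k(t_1,\ldots,t_{n-3})$ and $K=F(s,y,z)$. The field $F$ has a zero
dimensional valuation $\mu$ of rational rank $r-1$. To construct one, embed
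$k(t_1,\ldots,t_{n-r-1})$ in $k((t_1))$ by algebraically independent series, and then embed $F$ in
the iterated Laurent series field over $k((t_1))$ in the remaining $r-2$ variables.
Let $\nu$ be the composite of $\ord$ with $\mu$.

In both cases $K$ is a rational function field of dimension $n$ by Theorem 2.3, and $\nu$ is zero
dimensional of rational rank $r$. The values $l\nu(s)$, $l\ge1$, have no lower bound in the value
group or in its divisible hull. By (\ref{e1}) and (\ref{e2}), $K$ is stable under $\sigma_1$ and
$\sigma_2$. They preserve $\nu$, since they multiply the leading coefficient of a series by $\pm1$.

Let $L_i\subset K$ be the fixed field of $\sigma_i$. Then $[K:L_i]=2$. The $F(s)$-span of $1,y,z$ and
the $w_j$ which generate $K$ is stable under $\sigma_i$. By Galois descent it has a basis of invariant
elements, one of which is $1$. The other basis elements generate $L_i$ over $F(s^2)$ if $i=1$, and
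over $F(s^2-s)$ if $i=2$. So $L_i$ is rational.

Suppose that $R$ is a ring which violates (1) or (2) of Theorem 1.1. In the second case put $K'=K$
and $\nu'=\nu$. Choose $\overline V$ to extend $\nu'$, and write $\nu$ for its valuation.
All extensions of a valuation of $K$ to $\overline K$ are conjugate. Hence each $\sigma_i$ extends to
an automorphism of $\overline K$ which preserves $\overline V$. This extension preserves values,
because the value group of $\overline K$ is the divisible hull of that of $K$.
We have $\sigma_i(\tilde R)=\tilde R$ for $i=1,2$. In case (1) this is Theorem 2.2. In case (2), $R$ is
the localization at the center of $\nu$ of a $\sigma_i$-stable ring, so that $\sigma_i(R)=R$.
Therefore $\tau(\tilde R)=\tilde R$.

Let $\partial$ be the extension to $\overline K$ of the derivation $\partial/\partial y$ of $K$.
Write $R$ as a localization of $k[g_1,\ldots,g_q]$. Since $R^h$ is a direct limit of \'etale
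$R$-algebras, the $dg_j$ generate $\Omega_{R^h/k}$. So there is a value $\gamma$ such that
$$
\nu(\partial g)\ge\gamma\qquad\text{for all }g\in\tilde R .
$$
Write $y=a/b$ with $a,b\in R$. For every $l\ge1$, both $\tau^l(a)$ and $\tau^l(b)$ lie in $\tilde R$,
and $\nu(\tau^l(b))=\nu(b)$. The quotient rule gives
$$
\nu\left(\partial\,\tau^l(y)\right)\ge\gamma-2\nu(b).
$$
On the other hand, (\ref{e3}) shows that $\tau^l(y)-s(s+1)\cdots(s+l-1)\,y$ lies in $F(s)$. Thus
$$
\nu\left(\partial\,\tau^l(y)\right)=l\nu(s).
$$
This is a contradiction for large $l$, and Theorem 1.1 is proved.

\subsection{Proof of Theorem 1.3}

Let $L\subset K$ be a subfield of dimension $m$, and let $\rho\le m$ be the rational rank of the
restriction of $\nu$ to $L$. Elements whose values are rationally independent modulo the value group
of $L$ are algebraically independent over $L$. Hence $r-\rho\le n-m$. Since $r\ge n-1$, either
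$\rho=m$, or else $\rho=m-1$ and $r=n-1$.

In the second case, fix $t_1,\ldots,t_{n-m}\in K$ whose values are positive and rationally independent
modulo the value group of $L$. They are a transcendence basis of $K/L$. Suppose that $R$ and $S$ are
regular algebraic local rings of $K$ and $L$, and that $R$ dominates $S$ and contains the $t_l$.
Let $J_t(R/S)\in R$ be the Jacobian determinant, with respect to regular parameters of $R$, of regular
parameters of $S$ together with the $t_l$. It is nonzero, and is defined up to a unit. If $R\subset R'$
and $S\subset S'\subset R$ are further regular algebraic local rings of $K$ and $L$, then up to units
\begin{equation}\label{e4}
J_t(R'/S)=J(R'/R)\,J_t(R/S),\qquad J_t(R/S)=J_t(R/S')\,J(S'/S).
\end{equation}

The point of the next theorem is that only elementary transforms of $R$ are used.

\begin{Theorem}
In this situation, suppose that $R$ has a frame $x_1,\ldots,x_{n-1}$ and $S$ has a frame
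$u_1,\ldots,u_{m-1}$. Suppose that the $u_l$, the $t_l$ and $J_t(R/S)$ are monomial in $R$.
Then there are elementary transforms $R\rightarrow R'$ and monoidal transforms $S\rightarrow S'$ such
that $R'$ dominates $S'$, and $S'$ has regular parameters $(v_1,\ldots,v_m)$ of the following form.
The elements $v_1,\ldots,v_{m-1}$ are monomial in $R'$ and have rationally independent values, and
$v_m=(x')^by'$, where $(x',y')$ are regular parameters of $R'$.
\end{Theorem}

\begin{proof}
By (\ref{e4}), the hypotheses survive elementary transforms. We keep the names $R$ and $x$ after
performing them. Complete the frame to regular parameters $(x,y)$. Since $y$ is algebraic over $L(t)$,
there is a nonempty finite relation
\begin{equation}\label{e5}
\sum a_{h\alpha}\,t^\alpha y^h=0,\qquad 0\ne a_{h\alpha}\in S,
\end{equation}
with distinct indices $(h,\alpha)$. Apply Theorem 1.5 to $S$, the $u_l$ and
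$f=\prod a_{h\alpha}$. We get $S=S_0\rightarrow\cdots\rightarrow S_d$.

Suppose that $R$ dominates $S_j$, as it does for $j=0$. Let $v_1,\ldots,v_m$ be the parameters of
$S_j$ given by Theorem 1.5. Those which divide some $u_l$ are monomial in $R$, and their values span a
rational vector space of dimension $m-1$. After renumbering, $v_1,\ldots,v_{m-1}$ are monomial and
have independent values. By Theorem 2.1 (3), we may assume that $v_m=x^bg$, with $g\in R$ and
$g\notin(x)$.

Suppose first that $g$ is not a unit. The $n-1$ monomial elements
$v_1,\ldots,v_{m-1},t_1,\ldots,t_{n-m}$ have independent values, so their exponent matrix is
nonsingular. In $\hat R$ we can multiply the $x_l$ by units, obtaining $\bar x_l$, so that these
$n-1$ elements are exactly monomials in $\bar x$. Then $v_m=\bar x^{\,b}\bar g$, where $\bar g$ is a
unit times $g$. Computing in the coordinates $(\bar x,y)$, we find that $J_t(R/S_j)$ is the product of
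a unit, a monomial in $\bar x$, and $\partial\bar g/\partial y$. By (\ref{e4}), $J_t(R/S_j)$ divides
$J_t(R/S)$, so it is monomial. Therefore $\partial\bar g/\partial y$ is a unit times a monomial
in $\bar x$. The series $\bar g(0,y)$ is nonzero and has no constant term. As the characteristic is
zero, $\partial\bar g/\partial y\notin(\bar x)$. Thus $\partial\bar g/\partial y$ is a unit, and
$(x,g)$ are regular parameters of $R$. The theorem then holds with $S'=S_j$ and $y'=g$.

Suppose next that $g$ is a unit, so that all of $v_1,\ldots,v_m$ are monomial. If $j<d$, the center of
$S_j\rightarrow S_{j+1}$ is generated by some of the $v_l$. By Theorem 2.1 (2), we may assume that $R$
contains their quotients by one of least value among them. Then $R$ dominates $S_{j+1}$, and we repeat
the argument with $j+1$.

It remains to exclude the case where $j=d$ and $g$ is a unit. Then each $a_{h\alpha}$ is monomial
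in $R$, so that $a_{h\alpha}t^\alpha$ is a unit times $x^{b(h,\alpha)}$ for some $b(h,\alpha)$.
For fixed $h$, different $\alpha$ give different exponents, by the choice of the $t_l$.
Let $x^c$ have least value among the $x^{b(h,\alpha)}$. By Theorem 2.1 (2), we may assume that it
divides all of them. Divide (\ref{e5}) by $x^c$ and reduce modulo $(x)$. We obtain a nonempty sum of
units times distinct powers of $y$ which is zero. This is impossible, because $R/(x)$ is a discrete
valuation ring with parameter $y$.
\end{proof}

Now let $R$ and $S_1,\ldots,S_p$ be given. By Theorem 2.1 (1), applied in $L_i$, we may assume that
each $S_i$ has a frame. For each $L_i$ with $\rho=m-1$, choose elements $t$ as above. After monoidal
transforms, $R$ dominates every $S_i$ and contains all of these elements. Apply Theorem 2.1 (1) to the
set consisting of the frames of the $S_i$, the elements $t$, and the Jacobians $J_t(R/S_i)$.
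Call the resulting ring $R$ again.

If $\rho=m$ for $L_i$, then the frame of $S_i$ is a full system of regular parameters. Its elements are
monomial in $R$ and have independent values. Hence $R$ is monomial over $S_i$, and so is every ring
obtained from $R$ by elementary transforms.

If $\rho=m-1$ for $L_i$, then the hypotheses of Theorem 2.4 hold for $S_i\subset R$, by (\ref{e4}).
Apply that theorem to these indices one after another. Both its hypotheses and its conclusion are
preserved by elementary transforms of $R$, so no step disturbs another. The conclusion of Theorem 2.4
is a monomial form with exponent matrix of rank $m$. Thus the final ring $R^*$ is monomial over all of
the final rings $S_i^*$.

\subsection{Proof of Theorem 1.4}

Regular algebraic local rings dominated by $\nu$ exist in $K$ and in each $L_i$, by \cite{Z} or
\cite{H}. So (1) implies (2).

Suppose that $R$ is as in (2). Then $\Lambda=N\cap(\Omega_{R/k}\otimes_RO)$ is a lattice in $N$.
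Fix $i$. In $R^h\subset O$ we can write the monomial form for $L_i$ as
$u_l=\prod_jx_j^{a_{lj}}$. The $x_j$ are algebraic over $K$, so their differentials are defined in
$\Omega_{K/k}\otimes_K\hat K$, and they form a basis of $\Omega_{R/k}\otimes_RO$.
The forms $du_l/u_l$ are a basis of $\Omega_{L_i/k}$. For $c_l\in\hat K$, the form
$\sum c_l\,du_l/u_l$ lies in $\Omega_{R/k}\otimes_RO$ if and only if
$$
\nu\Big(\sum_la_{lj}c_l\Big)\ge\nu(x_j)\qquad\text{for }1\le j\le n .
$$
The group $G_i$ acts on the $c_l$, fixes the integers $a_{lj}$, and preserves $\nu$. So it preserves
these inequalities, and $\Lambda\cap N_i$ is stable. Thus (2) implies (3).

Suppose that (3) holds, and let $R$ and $S_1,\ldots,S_p$ be given. Apply Theorem 2.1 (1) in each $L_i$
to a uniformizer. We may then assume that the frame of $S_i$ is a uniformizer $u_i$ of $L_i$.
In the same way we may assume that $R$ dominates every $S_i$, that its frame is a uniformizer $x$ of
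$K$, and that $u_i$ is a unit of $R$ times $x^{e_i}$. We will make no further transforms of the $S_i$.

Let $Q$ be the kernel of the surjection $\hat R\rightarrow O=k[[x]]$. Then
$\hat R=k[[x,\eta_1,\ldots,\eta_{n-1}]]$ with $Q=(\eta_1,\ldots,\eta_{n-1})$, and the $d\eta_j$ are a
basis of the lattice $N\cap(\Omega_{R/k}\otimes_RO)$. By the elementary divisor theorem, after a linear
change of the $\eta_j$ over $k[[x]]$ we have
$$
\Lambda=\bigoplus_jO\,x^{a_j}d\eta_j,\qquad a_j\in\ZZ .
$$

Fix $i$, and write $S=S_i$, $u=u_i$, $e=e_i$ and $m=\dim S$. Similarly,
$\hat S=k[[u,\zeta_1,\ldots,\zeta_{m-1}]]$, where the $\zeta_l$ generate the kernel of
$\hat S\rightarrow k[[u]]$. The $\zeta_l$ map into $Q$, and the $d\zeta_l$ are a basis of $N_i$ which
is fixed by $G_i$. We claim that after a linear change of the $\zeta_l$ over $k[[u]]$ we have
\begin{equation}\label{e6}
\Lambda\cap N_i=\bigoplus_lO\,x^{b_l}d\zeta_l,\qquad b_l\in\ZZ .
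\end{equation}
Indeed, $\Lambda\cap N_i$ has an $O$-basis of eigenvectors of $G_i$, obtained by lifting a basis of
eigenvectors modulo $x$. Write these vectors as the columns of a matrix, in the basis $d\zeta_l$.
The entries of any one column transform by a single character of $G_i$. Choose a nonzero entry of
least value. The quotients of the other entries of its column by this entry lie in
$O^{G_i}=k[[u]]$, so that column can be cleared by row operations over $k[[u]]$. Its row can then be
cleared by column operations over $O$, which change no other entries. Induction on the size of the
matrix proves (\ref{e6}).

In $\hat R$ write
$$
\zeta_l=\sum_jp_{lj}(x)\,\eta_j+q_l,\qquad p_{lj}\in k[[x]],\quad q_l\in Q^2 .
$$
The module $\Lambda\cap N_i$ is a direct summand of $\Lambda$. Hence the elements
$c_{lj}=x^{b_l-a_j}p_{lj}$ lie in $k[[x]]$, and the matrix $(c_{lj}(0))$ has rank $m-1$.

Choose an integer $M$ which is larger than all of the numbers $a_j$, $b_l$ and
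$2\max_ja_j-b_l$, for all $i$. Then choose $T$ larger than all $M-a_j$ and all $M-b_l$.
Take $y_j\in R$ congruent to $\eta_j$ modulo the $T$-th power of the maximal ideal of $\hat R$.
Then $(x,y_1,\ldots,y_{n-1})$ are regular parameters of $R$, and $\nu(y_j)\ge T$. For each $j$, blow up
successively the ideals $(x,y_j/x^h)$ with $0\le h<M-a_j$. These are monoidal transforms along $\nu$.
They lead to a ring $R^*$, independent of $i$, with regular parameters
$$
x,\qquad y_j^*=y_j/x^{M-a_j}\quad(1\le j\le n-1).
$$
The maximal ideal of $R$ generates $xR^*$. So in $\hat R^*$ we have $\eta_j=x^{M-a_j}\eta_j^*$, with
$\eta_j^*\equiv y_j^*$ modulo $x$. By the choice of $M$, the element $q_l$ is divisible by
$x^{M-b_l+1}$ in $\hat R^*$.

Finally, take $v_l\in S$ congruent to $\zeta_l$ modulo the $T$-th power of the maximal ideal of
$\hat S$. Then $(u,v_1,\ldots,v_{m-1})$ are regular parameters of $S$, and $v_l-\zeta_l$ is divisible
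by $x^T$ in $\hat R^*$. It follows that
$$
v_l=x^{M-b_l}v_l^*,\qquad v_l^*\equiv\sum_jc_{lj}(0)\,y_j^*\pmod x .
$$
By faithful flatness, $v_l^*\in R^*$. Since $(c_{lj}(0))$ has rank $m-1$, the elements
$x,v_1^*,\ldots,v_{m-1}^*$ are part of a regular system of parameters of $R^*$. As $u$ is a unit
times $x^e$, the ring $R^*$ is monomial over $S$. This holds for every $i$, so (3) implies (1).

\end{document}
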